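\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\V}{\mathbb V}
\newcommand{\HH}{\mathbb H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\backslash}
\newcommand{\fg}{\mathfrak g}
\newcommand{\calo}{\mathcal O}
\newcommand{\vp}{\varphi}
\newcommand{\Lam}{\Lambda}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sspan}{span}
\newcommand{\oSp}{\overline{\Sp}}
\newcommand{\oG}{\overline{G}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
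\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Theta lifting, CAP representations, and a complex place]{The four-fold theta lifting, CAP representations, and a complex place}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 11F27, 11F30, 22E50}
\keywords{Covering group, theta representation, CAP representation, nilpotent orbit}

\begin{document}

\begin{abstract}
Leslie used the theta representation of the $4$-fold cover of $\Sp_{2r}$ to lift cusp forms between symplectic groups. He showed that the lifts form a tower, that the first occurrence yields CAP representations, and that the nilpotent orbit of the theta representation is $(2^r)$.

We give short proofs of these three theorems. The main tool is a quadratic differential equation satisfied by theta functions at a complex place. Strong approximation turns it into invariance properties of Fourier coefficients, and these pass to the finite places. The bound for the first occurrence of a cuspidal representation of $\oSp_{2m}(\A)$ improves from $4m$ to $3m$.
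\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a number field with adele ring $\A$. A cuspidal representation is called CAP if it agrees at almost every place with a constituent of a representation induced from a parabolic subgroup. Arthur's conjectures \cite{A} account for such representations by parameters that are non-trivial on $\SL_2(\cc)$. For the covering groups of Brylinski and Deligne \cite{BD}, the first examples in degree greater than two are due to Leslie \cite{L}, who adapted a construction of Bump, Friedberg and Ginzburg \cite{BFG2}. This paper gives a new and much shorter proof of his results.

Suppose that $\mu_4\subset K$. The $4$-fold cover $\oSp_{2r}(\A)$ carries a theta representation $\Theta_{2r}$, obtained from the residue of a Borel Eisenstein series. Let $W$ and $V_n$ be symplectic spaces of dimensions $2m\geq2$ and $2n$, and let $\pi$ be an irreducible genuine cuspidal representation of $\oSp(W)(\A)$. We write $\Theta_n(\pi)$ for the span of the functions
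\begin{equation}\label{eqn: lift}
F_{\vp,\theta}(h)=\int_{[\Sp(W)]}\overline{\vp(g)}\,\theta(gh)\,dg,\qquad \vp\in\pi,\quad\theta\in\Theta_{2(m+n)},
\end{equation}
on $\oSp(V_n)(\A)$. These spaces behave like the classical theta lifts of Rallis \cite{R}.

\begin{Thm}\label{Thm: tower}
Let $k\geq1$.
\begin{enumerate}
\item The vanishing of $\Theta_k(\pi)$ implies that of $\Theta_{k-1}(\pi)$.
\item The lift $\Theta_{3m}(\pi)$ is not zero.
\item The vanishing of $\Theta_{k-1}(\pi)$ implies that $\Theta_k(\pi)$ consists of cusp forms.
\end{enumerate}
\end{Thm}

Let $n(\pi)$ be the least $n$ with $\Theta_n(\pi)\neq0$, and put $t=n(\pi)-m$. Let $Q_{j,k}$ be the standard parabolic subgroup with Levi factor $\GL_1^j\times\Sp_{2k}$, and let $\chi_j$ be the exceptional character \eqref{eqn: chi} of rank $j$. The main result is the following.

\begin{Thm}\label{Thm: CAP}
The $L^2$-closure of $\Theta_{n(\pi)}(\pi)$ is a Hilbert direct sum of irreducible cuspidal representations, all nearly equivalent to one another. Let $\tau$ be one of them.
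\begin{enumerate}
\item For $t\geq0$, the representation $\tau$ is CAP with respect to $(Q_{t,m},\pi,\chi_t)$.
\item For $t<0$, the representation $\pi$ is CAP with respect to $(Q_{-t,n(\pi)},\tau,\chi_{-t})$.
\end{enumerate}
\end{Thm}

When $t=0$ the assertion is that $\tau$ and $\pi$ are nearly equivalent. Both theorems reflect the small size of the kernel.

\begin{Thm}\label{Thm: orbit}
The set of maximal nilpotent orbits supporting $\Theta_{2r}$ is $\{(2^r)\}$. That is:
\begin{enumerate}
\item the orbit $(2^r)$ supports $\Theta_{2r}$;
\item no orbit outside the closure of $(2^r)$ supports $\Theta_{2r}$.
\end{enumerate}
\end{Thm}

These are Theorems 1.1--1.3 of \cite{L}, with the CAP theorem in the precise form of \cite[\S13]{L}, and with $3m$ in place of the bound $4m$ of \cite[\S11]{L}. Leslie obtains Theorem \ref{Thm: orbit} by an induction on local Fourier--Jacobi modules, reduction theorems for nilpotent orbits, and long sequences of root exchanges. His proof of cuspidality is an iterated Fourier expansion with a double coset analysis at each stage. Karasiewicz, Okada and Wang \cite{KOW} have since computed the wave front sets of $p$-adic theta representations in general, for large $p$, using Hecke algebras and Lusztig's theory for finite groups; see also \cite{GW}. This gives another proof of Theorem \ref{Thm: orbit}(2). We use none of these results.

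Our starting point is that $K$ has a complex place. There the cover splits, and $\Theta_{2r}$ is a constituent of the representation induced from $|\det|^{1/4}$ on the Siegel parabolic. It is therefore killed by a quantization of the matrix equation $f^2=0$. Applied to a Fourier coefficient, this equation says two things (Proposition \ref{Prop: key}). First, the coefficient vanishes unless its nilpotent element has square zero. Second, the coefficient is invariant under certain unipotent groups at the complex place, and hence, by strong approximation, over $\A$. The tower property then needs only one Fourier expansion. For Siegel coefficients the invariance passes to the finite places, where it supplies the input for the unramified correspondence.

Several ingredients are borrowed. The quadratic equation is a case of the minimal polynomial identities of Oshima and Oda--Oshima \cite{OO}. The vanishing half of Proposition \ref{Prop: key} is a case of Matumoto's argument \cite{Mat}, applied to automorphic forms in \cite{MS,GGS}; archimedean wave front sets of theta representations are described in \cite{GT}. The two lemmas of Section \ref{Section: nonvanishing} follow ideas from Howe's theory of rank \cite{H1,H2}. The unfoldings in Sections \ref{Section: global lift} and \ref{Section: tower} follow Rallis \cite{R}. The filtration in Section \ref{Section: local correspondence} is Leslie's version of Kudla's \cite{K}. What we have not seen elsewhere is the use of the invariance half of Proposition \ref{Prop: key} to control both the tower and the $p$-adic components.

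Sections \ref{Section: notation}--\ref{Section: Fourier} collect background and establish the differential equation. Theorem \ref{Thm: orbit} is proved in Sections \ref{Section: vanishing} and \ref{Section: nonvanishing}, and the local correspondence in Section \ref{Section: local correspondence}. Sections \ref{Section: global lift} and \ref{Section: tower} prove Theorem \ref{Thm: tower}, and Section \ref{Section: CAP} proves Theorem \ref{Thm: CAP}.

\section{Notation}\label{Section: notation}

Since $\mu_4\subset K$, every archimedean place of $K$ is complex. We fix one and call it $\infty$. By Hasse--Minkowski, a quadratic form over $K$ in at least five variables is isotropic. We fix a non-trivial character $\psi$ of $K\bs\A$ and a faithful character $\epsilon$ of $\mu_4$; genuine means $\epsilon$-genuine. We write $[H]=H(K)\bs H(\A)$, and $F=K_v$ denotes a non-archimedean completion, with uniformizer $\varpi$ and residue field of order $q$.

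\subsection{Subgroups}
Let $\V$ be a symplectic space of dimension $2r$, let $G=\Sp(\V)$, and let $\fg$ be its Lie algebra. We identify $\Sym^2\V$ with $\fg$ by
\[
(a\cdot b)z=\la a,z\ra b+\la b,z\ra a,\qquad\text{so that}\qquad [Y,a\cdot b]=Ya\cdot b+a\cdot Yb .
\]
The stabilizer of an isotropic subspace $X$ has unipotent radical $U(X)=\exp(X\cdot X^\perp)$. If $X$ lies in a symplectic subspace $W$, then $U_W(X)$ is the corresponding subgroup of $\Sp(W)$. We use bases $e_i,e_i^*$ of dual Lagrangians $L,L^*$ with $\la e_i^*,e_j\ra=\delta_{ij}$, and we put $N=U(L)$.

\subsection{Representations of vector groups}\label{Section: sheaves}
We recall the following from \cite{BZ}. A smooth representation $M$ of a vector group $A$ over $F$ is the space of compactly supported sections of a sheaf on the dual group. Its stalks are the twisted coinvariants $M_{A,\chi}$, and these are exact in $M$. For a subspace $C\subset A$, the space $M_{C,\chi}$ consists of the sections over the set of extensions of $\chi$. If a group acts compatibly, then the sections over an orbit form the representation compactly induced from a stalk.

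\section{Local Theory}\label{Section: local theory}

\subsection{The cover}
We use these standard properties of the $4$-fold cover $\oG$; see \cite{BD,GG}. It splits over $G(K)$ and at complex places. For $Y$ nilpotent, we lift $\exp Y$ to the fourth power of any lift of $\exp(Y/4)$. This lift is continuous in $Y$, is compatible with conjugation and with the splitting over $G(K)$, and splits every unipotent subgroup. The group $\oG(F)$ is generated by the conjugates of a long root subgroup, and $\oG(F)/\mu_2$ is the metaplectic double cover. The preimages of the factors of a Levi subgroup $\GL_l\times\Sp_{2(r-l)}$, or of $\Sp(W)\times\Sp(V)$, commute with each other.

The center of the covering torus is the preimage of the squares. For a member $e$ of a symplectic basis and a square $t$, let $z_e(t)$ be the Steinberg lift of the element that multiplies $e$ by $t$, its partner by $t^{-1}$, and fixes the other basis vectors. Then $z_e$ is a homomorphism, compatible with the Weyl group.

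\subsection{Principal series}
Characters $\mu_1,\dots,\mu_r$ of $F^{\times2}$ determine an irreducible genuine representation $i(\mu)$ of the covering torus, on which $z_{e_j}$ acts by $\mu_j$. Let $I(\mu)$ be the associated normalized principal series. In the free abelian group on the characters of $F^{\times2}$, put $\{\mu_j\}=[\mu_j]+[\mu_j^{-1}]$. For an irreducible constituent $\sigma$ of $I(\mu)$ put
\[
s(\sigma)=\{\mu_1\}+\dots+\{\mu_r\}.
\]
By the theory of cuspidal support, $s(\sigma)$ is well defined and equals $s(\sigma^\vee)$. Moreover, for $r\geq1$ the normalized Jacquet module of $\sigma$ along $U(e_1)$ is non-zero and of finite length, and each of its constituents $i(\nu)\boxtimes\sigma'$ satisfies $s(\sigma)=\{\nu\}+s(\sigma')$. By the Satake isomorphism, an irreducible unramified $\sigma$ is determined by $s(\sigma)$. See \cite{BJ,McN} for these facts on covers.

Fix a distinguished automorphic character of the center of the adelic covering torus \cite{GG}. Being Weyl invariant, it has the form $z_{e_j}(t)\mapsto\eta(t)$ with $\eta^2=1$. As in \cite{L}, the same $\eta$ is used in every rank. The exceptional character is
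\begin{equation}\label{eqn: chi}
\chi_r=\bigl(\eta|\cdot|^{(2r-1)/4},\dots,\eta|\cdot|^{3/4},\eta|\cdot|^{1/4}\bigr).
\end{equation}
At each place, the local theta representation $\Theta_{2r}$ is the Langlands quotient of $I(\chi_r)$. It is the image of the long intertwining operator, and the unique irreducible subrepresentation of $I(\chi_r^{-1})$. We call a finite place \emph{good} if $q$ is odd and $\eta$ is unramified there.

\subsection{Jacquet modules}
The next lemma is the usual periodicity theorem \cite{KP,BFG1}. Jacquet modules written with a subscript are unnormalized.

\begin{Lem}\label{Lem: Jacquet}
At a good place, let $X=\sspan(e_1,\dots,e_l)$. As a representation of $\oSp_{2(r-l)}(F)$, the module $(\Theta_{2r})_{U(X)}$ is a non-zero multiple of $\Theta_{2(r-l)}$. For $l=1$, the element $z_{e_1}(t)$ acts on it by $\eta(t)|t|^{(2r+1)/4}$. For $l=2$, the element $z_{e_1}(t)z_{e_2}(t)$ acts by $|t|^r$.
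\end{Lem}

\begin{proof}
The character $\chi=\chi_r$ is regular. So the normalized Borel Jacquet module of $I(\chi^{-1})$ is $\bigoplus_w i(w\chi^{-1})$, and its projections correspond to the intertwining operators $T_w$ under Frobenius reciprocity. On $I(\mu)$, the operator $T_w$ multiplies the spherical vector by $\prod(1-q^{-1}\mu_\alpha)/(1-\mu_\alpha)$, taken over the positive roots inverted by $w$ \cite[Theorem 12.1]{McN}, \cite[\S2.2]{Gao}. Here $\mu_\alpha$ is the value of $\mu$ on the modified coroot at $\varpi$, and $\chi_\alpha=q^{-1}$ for simple $\alpha$.

For $\mu=\chi$ no factor vanishes, so $\Theta_{2r}$ is generated by the spherical vector of $I(\chi^{-1})$. For $\mu=\chi^{-1}$ every simple root gives a zero factor, so $T_w$ kills $\Theta_{2r}$ when $w\neq1$. Hence the normalized Borel Jacquet module of $\Theta_{2r}$ is $i(\chi^{-1})$. By transitivity $(\Theta_{2r})_{U(X)}$ is irreducible, and its symplectic factor embeds in $I(\chi_{r-l}^{-1})$. The central characters are read off from $\delta_B^{1/2}\chi^{-1}$, whose $j$-th entry is $\eta|\cdot|^{(2(r-j)+3)/4}$.
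\end{proof}

\subsection{The complex place}
Choose either of the two identifications $K_\infty\cong\cc$. Let $Y\in\fg$ act on smooth vectors by the holomorphic derivative $\partial/\partial s$ of $\exp(sY)$ at $s=0$. This defines an action of the enveloping algebra $\mathcal U(\fg)$. Take bases $u_k,u^k$ of $\V$ with $\la u_k,u^l\ra=\delta_{kl}$, so that
\begin{equation}\label{eqn: dual}
\sum_k\la z,u^k\ra u_k=z,\qquad\sum_k\la z,u_k\ra u^k=-z,
\end{equation}
and put
\[
Q(a,b)=\sum_k\bigl((a\cdot u_k)(u^k\cdot b)+(u^k\cdot b)(a\cdot u_k)\bigr)\in\mathcal U(\fg).
\]
The tensor $\sum u_k\otimes u^k$ is invariant and antisymmetric. Hence $Q$ is a $G$-equivariant map $\wedge^2\V\to\mathcal U(\fg)$.

\begin{Prop}\label{Prop: quadratic}
If $\la a,b\ra=0$, then $Q(a,b)$ annihilates $\Theta_{2r}$ at the place $\infty$.
\end{Prop}

\begin{proof}
Since $\eta^2=1$, the character $\eta$ is trivial on $\cc^\times$. So $\Theta_{2r}$ is the irreducible spherical representation with parameter $\frac14(2r-1,2r-3,\dots,1)$. Up to signs and order, this parameter is
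\[
\tfrac14(2r-1,\,2r-5,\,\dots,\,3-2r)=\bigl(\tfrac14+\tfrac{r-1}2,\dots,\tfrac14-\tfrac{r-1}2\bigr).
\]
An irreducible spherical representation is determined by the Weyl orbit of its parameter. Thus $\Theta_{2r}$ is a constituent of $I=\Ind_P^G|\det|^{1/4}$, where $P$ is the stabilizer of $L$.

Let $\wedge_0^2\V$ be the kernel of the symplectic form on $\wedge^2\V$. It suffices to show that $Q(\wedge^2_0\V)$ kills $I$. As this space is $G$-stable, it is enough to show that $(D\phi)(1)=0$ for $D$ in it and $\phi\in I$. The functional $\phi\mapsto(D\phi)(1)$ depends only on the image of $D$ in $\cc_\lambda\otimes_{\mathcal U(\mathfrak p)}\mathcal U(\fg)$, for a character $\lambda$ of $\mathfrak p$. Under the adjoint action of $\GL(L)$, this quotient is $\Sym(\Sym^2L^*)$. So we have a $\GL(L)$-map
\[
\wedge_0^2\V=\wedge^2L\oplus\mathfrak{sl}(L)\oplus\wedge^2L^*\longrightarrow\Sym(\Sym^2L^*).
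\]
The scalars act on the three summands with weights $2,0,-2$. The corresponding weight spaces on the right are $0$, $\cc$ and $\Sym^2L^*$. By Schur's lemma the map is zero.
\end{proof}

\section{Global Theory}\label{Section: global theory}

The global representation $\Theta=\Theta_{2r}$ is the space of multi-residues at $\chi_r$ of the Borel Eisenstein series. We work with its smooth vectors. They have uniform moderate growth, and $\oG(\A)$ acts on them by right translation $R$. Two facts come with the construction.
\begin{enumerate}
\item[(G1)] $\Theta$ is the restricted tensor product of the local theta representations $\Theta_v$.
\item[(G2)] Let $X$ be isotropic of dimension $l$. Restricted to $\oSp_{2(r-l)}(\A)$, the constant terms $\theta^{U(X)}$ form a dense subspace of $\Theta_{2(r-l)}$. Restricted to $\overline{\GL}_l(\A)$, they form a dense subspace of $|\det|^{r/2}\otimes\Theta_l^{\GL}$, for a residual representation $\Theta^{\GL}_l$ that does not depend on $r$.
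\end{enumerate}
See \cite[\S II.1]{KP}, \cite[\S3]{BFG1} and \cite[\S2]{FG}. The argument there does not depend on the degree, and runs as follows. The constant term of the Eisenstein series with respect to a Levi subgroup $M$ is a sum of Eisenstein series on $M$, indexed by minimal coset representatives $w$ \cite[II.1.7]{MW}. By the Gindikin--Karpelevich formula, the only singular hyperplanes through $\chi_r$ are those of the $r$ simple roots $\alpha$. The term $w$ can be singular along the hyperplane of $\alpha$ only if $w\alpha$ is negative or is a root of $M$. Only the longest representative has this property for every $\alpha$, and its residue is the theta residue on $M$. This is (G2). When $M$ is the torus, it identifies $\Theta$ with the image of the long intertwining operator, which is (G1).

\section{Fourier Coefficients and Nilpotent Orbits}\label{Section: Fourier}

Let $\V=\bigoplus_{i\in\zz}\V^i$ be a grading over $K$, with $\V^i\perp\V^j$ unless $i+j=0$. Then $\fg$ is graded, with $\V^i\cdot\V^j\subset\fg^{i+j}$. An element $f\in\fg^{-2}(K)$ defines a linear form $\lambda_f(a\cdot b)=\la fa,b\ra$ on $\fg$, which vanishes on $\fg^i$ for $i\neq2$. It gives a character $\psi_f(\exp Y)=\psi(\lambda_f(Y))$ of $G^{\geq2}=\exp\fg^{\geq2}$. We put
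\[
\Lam_f(\theta)=\int_{[G^{\geq2}]}\theta(u)\psi_f(u)^{-1}\,du,\qquad\theta^f(g)=\Lam_f(R(g)\theta).
\]
A nilpotent orbit $\calo$ \emph{supports} $\Theta$ if $\Lam_f\neq0$ for some $f\in\calo\cap\fg^{-2}(K)$, where the grading comes from an $\mathfrak{sl}_2$-triple for $\calo$. Two gradings will recur.

\emph{Siegel coefficients.} Give $L$ and $L^*$ the degrees $1$ and $-1$. Then $G^{\geq2}=N$, and $f$ amounts to the symmetric form $T(a,b)=\la fa,b\ra$ on $L$. We write $\psi_T$ and $\Lam_T$. The coefficients attached to $(2^r)$ are those with $T$ non-degenerate.

\emph{Coefficients along $U(X)$.} Write $\V=X\oplus\V^0\oplus X^*$, with $X$ and $X^*$ isotropic of degrees $2$ and $-2$. Then $G^{\geq2}=U(X)$, and $f$ amounts to the map $x=f|_X\in\Hom(X,\V^0)$. We write $\psi_x$, $\Lam_x$ and $\theta^x$. The $\psi_x$ are all the characters of $[U(X)]$ that are trivial on $\exp(X\cdot X)$.

The same formulas define characters $\psi_T$ and $\psi_x$ over $F$. We abbreviate $M_{N,\psi_T}$ to $M_{N,T}$.

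\section{Vanishing and Invariance Statements}\label{Section: vanishing}

An orbit lies outside the closure of $(2^r)$ exactly when its partition has a part larger than $2$, that is, when $f^2\neq0$. So the first part of the next proposition proves Theorem \ref{Thm: orbit}(2).

\begin{Prop}\label{Prop: key}
Suppose that $\Lam_f\neq0$ on $\Theta$.
\begin{enumerate}
\item We have $f^2=0$.
\item Assume $\fg^1=0$. Let $a\in\V^i$ and $b\in\V^{2-i}$ be $K$-rational with $\la fa,b\ra=0$, and assume that $E=fa\cdot b-a\cdot fb$ is nilpotent. Then $\Lam_f$ is invariant under $\exp(sE)$ for all $s\in\A$.
\end{enumerate}
\end{Prop}

\begin{proof}
Write $\Lam=\Lam_f$, and $\Lam D=\Lam\circ D$ for $D\in\mathcal U(\fg)$. There is a constant $\kappa\neq0$, the holomorphic derivative of $\psi_\infty$ at $0$, such that
\[
\Lam Y=\kappa\lambda_f(Y)\Lam\qquad(Y\in\fg^{\geq2}).
\]
Take the $u_k$ homogeneous. If $a,b$ are homogeneous and their degrees have non-zero sum, then $\la a,b\ra=0$, so $\Lam Q(a,b)=0$ by Proposition \ref{Prop: quadratic}.

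(1) Let the degrees of $a$ and $b$ have sum $4$. The commutator of $a\cdot u_k$ and $u^k\cdot b$ lies in $\fg^4$ and kills $\Lam$, so the order of these factors is immaterial. Either one of them has degree at least $3$ and kills $\Lam$, or both have degree $2$ and act by scalars. Hence, by \eqref{eqn: dual},
\[
0=\Lam Q(a,b)=2\kappa^2\sum_k\la fa,u_k\ra\la fu^k,b\ra\Lam=-2\kappa^2\la f^2a,b\ra\Lam .
\]
Since $f^2$ has degree $-4$, this gives $f^2=0$.

(2) We have
\[
[a\cdot u_k,u^k\cdot b]=a\cdot b+\la a,u^k\ra\,u_k\cdot b+\la u_k,b\ra\,a\cdot u^k .
\]
The sum of this over the $u_k$ of any one degree is a multiple of $a\cdot b$, and $\Lam(a\cdot b)=\kappa\la fa,b\ra\Lam=0$. So for each degree of $u_k$ we may order the factors as we please. Their degrees have sum $2$, and $\fg^1=0$. We put first the factor of degree at least $2$, which acts by a scalar, and obtain
\[
0=\Lam Q(a,b)=2\kappa\Lam\sum_k\bigl(\la fa,u_k\ra\,u^k\cdot b+\la fb,u^k\ra\,a\cdot u_k\bigr)=-2\kappa\Lam E .
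\]
This holds for both identifications $K_\infty\cong\cc$, so $\Lam$ is invariant under $\exp(K_\infty E)$. Next, $E$ has degree $0$, and $[f,E]=f^2a\cdot b-a\cdot f^2b=0$. By automorphy, $\Lam$ is therefore invariant under $\exp(KE)$. Finally, $K+K_\infty$ is dense in $\A$.
\end{proof}

\begin{Cor}\label{Cor: key}
\leavevmode
\begin{enumerate}
\item Let $x\in\Hom(X,\V^0)$ satisfy $\Lam_x\neq0$. Then $xX$ is isotropic, and $\Lam_x$ is invariant under $U_{\V^0}(xX)(\A)$.
\item Let $a,b\in L$ be $K$-rational with $T(a,a)=T(a,b)=0$, and define $E^T_{a,b}\in\mathfrak{gl}(L)\subset\fg$ by $z\mapsto T(a,z)b-T(b,z)a$. Then $\Lam_T$ is invariant under $\exp(\A E^T_{a,b})$.
\end{enumerate}
\end{Cor}

\begin{proof}
(1) For $a,a'\in X$ we have $\la xa,xa'\ra=-\la f^2a,a'\ra=0$. If $b\in\V^0$ is orthogonal to $xX$, then $fb=0$ and $E=xa\cdot b$. These elements are nilpotent and span the Lie algebra of $U_{\V^0}(xX)$.

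(2) Here $E=E^T_{a,b}$, and $E^3=0$.
\end{proof}

\section{Non-Vanishing Statement}\label{Section: nonvanishing}

Theorem \ref{Thm: orbit}(1) follows from two general lemmas, both of which will be used again in the next section.

\begin{Lem}\label{Lem: nonsingular}
Let $r\geq0$, and let $M\neq0$ be a smooth representation of $\oSp_{2r}(F)$ on which $\mu_4$ acts by a faithful character. Then $M_{N,T}\neq0$ for some non-degenerate $T$.
\end{Lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. The conjugates of $Z=\exp(Fe_1\cdot e_1)$ generate the covering group, so $Z$ acts non-trivially. Hence $M_{Z,\psi'}\neq0$ for a non-trivial character $\psi'$. By the Stone--von Neumann theorem \cite[Ch.~2]{MVW},
\[
M_{Z,\psi'}\cong\omega\otimes M'
\]
as a representation of $\oSp_{2r-2}(F)\ltimes U(e_1)$. Here $\omega$ is the Weil representation and $M'\neq0$ is a smooth representation of $\oSp_{2r-2}(F)$. The group $\mu_4$ acts on $\omega$ by a character of order at most two, so it acts on $M'$ by a faithful character.

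Put $L'=\sspan(e_2,\dots,e_r)$. By induction, $M'$ has a non-zero functional that transforms under $\exp(L'\cdot L')$ by a non-degenerate form $T'$. Evaluation at $0$ in the Schr\"odinger model is a functional on $\omega$ invariant under $\exp(e_1\cdot L'+L'\cdot L')$. Their product transforms under $N$ by the orthogonal sum of $T'$ and a non-zero form on $Fe_1$.
\end{proof}

Write $\Theta=\Theta_v\otimes\Theta^v$ at a finite place $v$.

\begin{Lem}\label{Lem: global to local}
Let $\xi\in\Theta_v$, and let $T$ be a symmetric form over $F$. Suppose that $\Lam_{T_1}(\xi\otimes\Theta^v)=0$ for every $K$-rational $T_1$ sufficiently close to $T$. Then $\xi$ maps to zero in $(\Theta_v)_{N,T}$.
\end{Lem}

\begin{proof}
Let $\Omega$ be a small compact open neighborhood of $T$. Let $\xi'$ be the convolution of $\xi$ with the test function on $N(F)$ whose Fourier transform is the characteristic function of $\Omega$. Then $\xi$ and $\xi'$ have the same image in $(\Theta_v)_{N,T}$, and $\Lam_{T_1}(\xi'\otimes\Theta^v)=0$ for \emph{every} rational $T_1$. By Fourier expansion on $[N]$, all functions in $\xi'\otimes\Theta^v$ vanish at $1$. Hence they vanish on $G(K)\oG(\A^v)$, which is dense by weak approximation. So $\xi'=0$.
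\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: orbit}(1)]
Suppose that $\Lam_{T_1}=0$ for all non-degenerate rational $T_1$. By Lemma \ref{Lem: global to local}, $(\Theta_v)_{N,T}=0$ for all non-degenerate $T$. This contradicts Lemma \ref{Lem: nonsingular}.
\end{proof}

\section{Local Correspondence}\label{Section: local correspondence}

In this section $v$ is a good place, and groups and theta representations are local. Define $S_k$ for all $k\in\zz$ by
\[
S_0=0,\qquad S_k-S_{k-1}=\{\eta|\cdot|^{(2k-1)/4}\}.
\]
Then $S_{-k}=-S_k$ and $s(\Theta_{2r})=S_r$.

\begin{Thm}\label{Thm: local}
Let $m,n\geq0$, and let $\sigma$ and $\tau$ be irreducible constituents of principal series of $\oSp(W)$ and $\oSp(V_n)$. If there is a non-zero equivariant map $\Theta_{2(m+n)}\to\sigma\boxtimes\tau$, then
\[
s(\tau)-s(\sigma)=S_{n-m}.
\]
\end{Thm}

\subsection{Smallness at a finite place}
We first transfer Corollary \ref{Cor: key} to $F$.

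\begin{Lem}\label{Lem: Eichler}
Let $r\geq5$, let $T$ be non-degenerate over $F$, and let $T(a,a)=T(a,b)=0$ with $a\neq0$. Then $u=\exp E^T_{a,b}$ acts trivially on $(\Theta_{2r})_{N,T}$.
\end{Lem}

\begin{proof}
Fix a vector $\xi$, and let $T_1$ be a rational form close to $T$. The $\GL(L)$-orbit map at $T$ is open, so some pair close to $(a,b)$ satisfies the same two equations for $T_1$. As $r\geq5$, the form $T_1$ is isotropic over $K$. Its rational isotropic vectors are then dense among its isotropic vectors over $F$. We may therefore take the nearby pair $(a_1,b_1)$ to be rational.

The element $u_1=\exp E^{T_1}_{a_1,b_1}$ of $\oG(F)$ is close to $u$, so $u_1\xi=u\xi$. By Corollary \ref{Cor: key}(2), $\Lam_{T_1}$ vanishes on $(u\xi-\xi)\otimes\Theta^v$. Now apply Lemma \ref{Lem: global to local}.
\end{proof}

\begin{Prop}\label{Prop: small}
Let $e,w\in\V$ be linearly independent and orthogonal. Let $\psi_w$ be the character $\exp(e\cdot b)\mapsto\psi(\la w,b\ra)$ of $U(e)$. Then $M=(\Theta_{2r})_{U(e),\psi_w}$ is a quotient of $(\Theta_{2r})_{U(\sspan(e,w))}$.
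\end{Prop}

\begin{proof}
We may take $e=e_1$ and $w=e_2^*$. Put $L'=\sspan(e_3,\dots,e_r)$ and $N'=\exp(L'\cdot L')\subset\Sp_{2r-4}$. Let $\HH$ be the form on $\sspan(e_1,e_2)$ with $\HH(e_1,e_2)=1$ and $\HH(e_j,e_j)=0$. Let $d_0\in\GL(L)$ multiply $e_1$ by $\varpi^2$ and $e_2$ by $\varpi^{-2}$, and fix $L'$. Let $d$ be the fourth power of any lift of $d_0$. It acts on $M$ and commutes with $\oSp_{2r-4}$. We will show that it acts by a scalar.

\emph{Step 1.} There is a constant $c>0$ such that, for every form $T'$ on $L'$,
\begin{equation}\label{eqn: exchange}
M_{N',T'}\cong(\Theta_{2r})_{N,\HH\oplus T'},
\end{equation}
with $d$ on the left corresponding to $c\,d$ on the right.

This is a single root exchange, in the sense of \cite{GRS}. Put $T=\HH\oplus T'$. We have $U(e_1)N'=CY$, where $C=\exp(e_1\cdot L+L'\cdot L')\subset N$, and $Y\subset\GL(L)$ consists of the maps $e_j\mapsto e_j+y_je_1$ ($j\geq2$) fixing $e_1$. The character defining $M_{N',T'}$ is $\psi_T$ on $C$ and is trivial on $Y$. The extensions of $\psi_T|_C$ to $N$ form an affine space, whose coordinates are the values of the form at $(e_2,e_j)$ for $j\geq2$. The group $Y$ translates these by $2y_2,y_3,\dots,y_r$, so it acts simply transitively. By \S\ref{Section: sheaves},
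\[
(\Theta_{2r})_{C,\psi_T}\cong C_c^\infty\bigl(Y,(\Theta_{2r})_{N,T}\bigr).
\]
Integration over $Y$ gives \eqref{eqn: exchange}, and $c$ is the Jacobian of $d$ on $Y$.

\emph{Step 2.} Suppose that $d$ acts trivially on $(\Theta_{2r})_{N,\HH\oplus T'}$ for all non-degenerate $T'$. By exactness and Step 1, the genuine representation $(d-c)M$ of $\oSp_{2r-4}$ has no non-degenerate Siegel coinvariants. By Lemma \ref{Lem: nonsingular} it is zero. So $d$ acts on $M$ by $c$. By Step 1 again, $d$ acts trivially on $(\Theta_{2r})_{N,\HH\oplus T'}$ for all $T'$.

\emph{Step 3.} The hypothesis of Step 2 holds. First let $r\geq5$, and choose $b\in L'$ anisotropic for $T'$. The groups $\exp(FE^T_{e_1,b})$ and $\exp(FE^T_{e_2,b})$ are the images of the root subgroups under the adjoint map from $\SL_2$ to the special orthogonal group of $\sspan(e_1,b,e_2)$. So $d_0$, which is the image of $\mathrm{diag}(\varpi,\varpi^{-1})$, is a product of their elements. By Lemma \ref{Lem: Eichler} some lift of $d_0$ acts trivially, and hence so does $d$.

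Now let $r<5$. By Lemma \ref{Lem: Jacquet}, $\Theta_{2r}$ is a quotient of the Jacquet module of $\Theta_{10}$ along $U(\sspan(e_{r+1},\dots,e_5))$. So $(\Theta_{2r})_{N,\HH\oplus T'}$ is a quotient of $(\Theta_{10})_{N,\HH\oplus T'\oplus0}$. On the latter, $d$ acts trivially by Step 2 for $r=5$.

\emph{Step 4.} Let $H'=U_{\V'}(w)$, where $\V'=\sspan(e_1,e_1^*)^\perp$. This group acts on $M$. For $h\in H'$, the elements $d^khd^{-k}$ tend to $1$ as $k\to\infty$. They all act as $h$ does, because $d$ acts by a scalar. As $M$ is smooth, $H'$ acts trivially. Finally, $U(\sspan(e,w))$ is generated by $H'$ and a subgroup of $\ker\psi_w$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm: local}}
Put $r=m+n$ and argue by induction on $n$. If $n=0$, then $\sigma=\Theta_{2m}$ and the claim holds. Let $n\geq1$, let $e$ be a basis vector of $V_n$, and put $U=U_{V_n}(e)$. Choose an irreducible quotient $i(\mu)\boxtimes\tau'$ of the normalized Jacquet module of $\tau$ along $U$, so that $s(\tau)=\{\mu\}+s(\tau')$. Applying a linear form on $i(\mu)$, we obtain a non-zero map
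\[
\ell:(\Theta_{2r})_U\longrightarrow\sigma\boxtimes\tau' .
\]
It is equivariant for $G_1=\oSp(W)\,\oSp(V_{n-1})\,z_e(F^{\times2})$, where $z_e(t)$ acts on the target by $\mu(t)|t|^n$.

The quotient $U(e)/U$ is the vector group $e\cdot W$. Its characters are the $\psi_w$ with $w\in W$, and the non-trivial ones form one $G_1$-orbit. By \S\ref{Section: sheaves} there is an exact sequence
\[
0\longrightarrow\ind_S^{G_1}M\longrightarrow(\Theta_{2r})_U\longrightarrow(\Theta_{2r})_{U(e)}\longrightarrow0,
\]
whose first term is absent if $m=0$. Here $M=(\Theta_{2r})_{U(e),\psi_w}$ for a basis vector $w$ of $W$, and the induction is compact and unnormalized. The stabilizer $S$ is generated by $U_W(w)$, $\oSp_{2m-2}$, $\oSp(V_{n-1})$ and the elements $z_e(t)z_w(t)$.

\emph{Case 1: $\ell$ factors through $(\Theta_{2r})_{U(e)}$.} By Lemma \ref{Lem: Jacquet}, $\mu|\cdot|^n=\eta|\cdot|^{(2r+1)/4}$. Thus $\mu=\eta|\cdot|^{-(2(n-m)-1)/4}$ and $\{\mu\}=S_{n-m}-S_{n-m-1}$. The same lemma gives a non-zero map $\Theta_{2(r-1)}\to\sigma\boxtimes\tau'$. By induction $s(\tau')-s(\sigma)=S_{n-m-1}$, and the claim follows.

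\emph{Case 2: $\ell$ is non-zero on $\ind_S^{G_1}M$.} Frobenius reciprocity gives a non-zero bilinear form $B$ on $M\times(\sigma\boxtimes\tau')^\vee$ that transforms under $S$ by its modulus character. The value of this character at $z_e(t)z_w(t)$ is $|t|^{2m}$. By Proposition \ref{Prop: small} and Lemma \ref{Lem: Jacquet}, $U_W(w)$ acts trivially on $M$, the element $z_e(t)z_w(t)$ acts by $|t|^r$, and $M$ is a multiple of $\Theta_{2(r-2)}$. Hence $B$ factors through a quotient of $(\sigma^\vee)_{U_W(w)}$ on which $z_w(t)$ acts by
\[
|t|^{2m}\cdot|t|^{-r}\cdot\mu(t)|t|^n=\mu(t)|t|^m .
\]
The normalized exponent is $\mu$. This quotient has finite length under $\oSp_{2m-2}$. Passing to a suitable constituent $\sigma'^\vee$, we obtain a non-zero map $\Theta_{2(r-2)}\to\sigma'\boxtimes\tau'$ with $s(\sigma)=\{\mu\}+s(\sigma')$. By induction,
\[
s(\tau)-s(\sigma)=s(\tau')-s(\sigma')=S_{n-m}.\pushQED{\qed}\qedhere\popQED
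\]

\section{Global Lifting}\label{Section: global lift}

We return to the global setting and prove Theorem \ref{Thm: tower}(2). First we record an expansion that is also used in the next section. Write $V=V_n=X\oplus V'\oplus X^*$ with $X$ isotropic, and put $\V=W\oplus V$, so that $\V^0=W\oplus V'$. The quotient $U(X)/U_V(X)$ is the vector group $X\cdot W$. Fourier expansion along it gives, for $x'\in\Hom(X,V')$,
\begin{equation}\label{eqn: expansion}
\int_{[U_V(X)]}F_{\vp,\theta}(u)\psi_{x'}(u)^{-1}\,du=\int_{[\Sp(W)]}\overline{\vp(g)}\sum_{y\in\Hom(X,W)}\theta^{x'+y}(g)\,dg .
\end{equation}
For $\gamma\in\Sp(W)(K)$ we have $\theta^{x'+y}(\gamma g)=\theta^{x'+\gamma^{-1}y}(g)$. On a Siegel set, Sobolev's inequality bounds $\sum_y|\theta^{x'+y}(g)|$ in terms of finitely many derivatives of $\theta$, so this sum has moderate growth. As $\vp$ decreases rapidly, the right side converges absolutely and may be unfolded.

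\begin{Lem}\label{Lem: split}
Let $\dim X=j$ with $2j\leq r$, and let $x\in\Hom(X,\V^0)$ be injective with isotropic image. Then $\Lam_x\neq0$ on $\Theta_{2r}$.
\end{Lem}

\begin{proof}
All such $x$ are conjugate under $\Sp(\V^0)(K)$. Put $X_1=X\oplus xX$. By Corollary \ref{Cor: key}(1), $\Lam_x$ is the constant term along $U(X_1)$ followed by a Fourier coefficient along the unipotent subgroup $\Hom(xX,X)$ of $\GL(X_1)$. By (G2), its vanishing depends on $j$ but not on $r$. So we may assume $r\geq2j+4$.

By Theorem \ref{Thm: orbit}(1), $\Lam_T\neq0$ for a non-degenerate $T$. Its Witt index is at least $j$, so we may take $X\subset L$ with $T(X,X)=0$. The $\psi_T$-coefficient along the subgroup $\exp(X\cdot L)$ of $N$ is then non-zero. Expanding it along $U(X)$, we find $x$ with $\Lam_x\neq0$ and $\la xa,b\ra=T(a,b)$ for all $a\in X$ and $b\in L$. This $x$ is injective because $T$ is non-degenerate. Its image is isotropic by Corollary \ref{Cor: key}(1).
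\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: tower}(2)]
Let $n=3m$ and $\dim X=2m$, so that $\dim V'=2m$ and $r=4m$. Choose isomorphisms $x':X\to V'$ and $y_0:X\to W$ that pull the symplectic forms back to opposite forms. Then $x_0=x'+y_0$ is injective with isotropic image. The $y$ for which $x'+y$ has isotropic image form a single free orbit under $\Sp(W)(K)$. By Corollary \ref{Cor: key}(1), the right side of \eqref{eqn: expansion} unfolds to
\[
\int_{\Sp(W)(\A)}\overline{\vp(g)}\,\theta^{x_0}(g)\,dg .
\]
Choose $\vp$ with $\vp(1)\neq0$. By Lemma \ref{Lem: split}, choose $\theta$ with $\theta^{x_0}(1)\neq0$. Translating $\theta$ by $\exp\beta$, with $\beta\in(X\cdot W)(\A)$, multiplies the integrand by $\psi(\la g^{-1}y_0,\beta\ra)$. As a function of $\beta$, the integral is thus the Fourier transform of the image of the finite measure $\overline{\vp}\,\theta^{x_0}\,dg$ under the closed embedding
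\[
\Sp(W)(\A)\longrightarrow\Hom(X,W)(\A),\qquad g\mapsto g^{-1}y_0 .
\]
This measure is not zero, so neither is its Fourier transform.
\end{proof}

\section{The Tower Property}\label{Section: tower}

The remaining parts of Theorem \ref{Thm: tower} come from a formula for constant terms.

\begin{Prop}\label{Prop: constant term}
For every isotropic subspace $X\subset V=V_n$ and every $h\in\oSp(V)(\A)$,
\[
F_{\vp,\theta}^{U_V(X)}(h)=\int_{[\Sp(W)]}\overline{\vp(g)}\,\theta^{U(X)}(gh)\,dg .
\]
\end{Prop}

\begin{proof}
Translating $\theta$, we may assume $h=1$. Take $x'=0$ in \eqref{eqn: expansion}. The term $y=0$ gives the stated integral. By Corollary \ref{Cor: key}(1), a non-zero $y$ contributes only if $Y=yX$ is isotropic, and then $\theta^y$ is left invariant under $U_W(Y)(\A)$. Let $P_Y$ be the stabilizer of $Y$ in $\Sp(W)$. The terms of rank $\dim Y$ unfold to
\[
\int_{P_Y(K)\bs\Sp(W)(\A)}\overline{\vp(g)}\sum_{y\,:\,yX=Y}\theta^y(g)\,dg .
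\]
This contains the constant term of $\overline\vp$ along $U_W(Y)$ as an inner integral, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: tower}(1) and (3)]
The value $F_{\vp,\theta}(h)$ depends continuously on $\theta$. By (G2) and Proposition \ref{Prop: constant term}, the constant term along $U_V(X)$ vanishes on $\Theta_k(\pi)$ if and only if $\Theta_{k-\dim X}(\pi)=0$. Taking $\dim X=1$ gives (1). If $\Theta_{k-1}(\pi)=0$, then all lower lifts vanish by (1). So every maximal parabolic constant term of $\Theta_k(\pi)$ vanishes, which is (3).
\end{proof}

\section{CAP Representations}\label{Section: CAP}

As in \cite[\S13]{L}, a cuspidal representation is CAP with respect to $(Q,\sigma,\chi)$ if it is nearly equivalent to an irreducible constituent of the representation induced from $\chi\otimes\sigma$ on $\overline Q(\A)$.

\begin{proof}[Proof of Theorem \ref{Thm: CAP}]
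Put $n=n(\pi)$. By Theorem \ref{Thm: tower}, the functions in $\Theta_n(\pi)$ are cuspidal. They have uniform moderate growth, so they decrease rapidly \cite[I.2]{MW}. Their closure is thus a closed invariant subspace of the cuspidal spectrum, and hence a Hilbert sum of irreducible representations.

Let $\tau$ be one of these. The invariant form
\[
(\theta,\overline\vp,\overline{\vp'})\longmapsto\int_{[\Sp(V_n)]}F_{\vp,\theta}(h)\,\overline{\vp'(h)}\,dh
\]
on $\Theta_{2(m+n)}\otimes\overline\pi\otimes\overline\tau$ is not zero. Since $\pi$ and $\tau$ are unitary, it yields a non-zero map $\Theta_v\to\pi_v\boxtimes\tau_v$ at every finite place. At almost all places, $v$ is good and $\pi_v$ and $\tau_v$ are unramified. There Theorem \ref{Thm: local} gives
\[
s(\tau_v)=s(\pi_v)+S_t .
\]
This determines $\tau_v$, so all the summands are nearly equivalent.

If $t\geq0$, the right side is the parameter of the unramified constituent of $\Ind_{\overline Q_{t,m}}(\chi_t\otimes\pi_v)$. That constituent is therefore $\tau_v$, which proves (1). If $t<0$, the identity reads $s(\pi_v)=s(\tau_v)+S_{-t}$, and (2) follows in the same way.
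\end{proof}

\end{document}
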